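\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Solenoids and Commensurators via Covering Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\VEnd}{VEnd}
\DeclareMathOperator{\HMod}{\mathcal{E}}

\newcommand{\fidx}{\leq_f}
\newcommand{\from}{\colon}
\newcommand{\ucov}[1]{\widetilde{#1}}
\newcommand{\sol}[1]{\widehat{#1}}

\begin{document}

\begin{abstract}
Bering and Studenmund related the pointed homotopy equivalences of the full solenoid over a compact space $X$ to the abstract commensurator of $\pi_1(X)$, by a homomorphism which is an isomorphism when $X$ has the homotopy type of an aspherical CW complex. We give a short proof of their theorem using ordinary covering spaces in place of shape theory. The commensuration attached to a map of the solenoid is read from one equivariant lift, which is constructed directly from uniform continuity.
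\end{abstract}

\maketitle

\section{Introduction}

Isomorphisms between finite-index subgroups of a group $G$, taken up to restriction to smaller finite-index subgroups, form a group $\Comm(G)$ called the abstract commensurator of $G$. If $X$ is an aspherical CW complex with fundamental group $G$, then $\Aut(G)$ is the group $\HMod(X,\ast)$ of pointed self-homotopy equivalences of $X$ modulo pointed homotopy. One way to find the automorphism $\phi$ belonging to an equivalence is to lift the equivalence to the universal cover, where it satisfies $F(gx)=\phi(g)F(x)$.

The space that plays this role for $\Comm(G)$ is the \emph{full solenoid} $\sol{X}$, the inverse limit of the connected, pointed, finite-sheeted covers of $X$. The purpose of this article is to show that the same lifting recipe works for $\sol{X}$.

\subsection{Statement of results}
Call a space \emph{unloopable} if it is path-connected, locally path-connected, and semi-locally simply connected. We prove the main theorem of Bering and Studenmund~\cite{bering-studenmund}.

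\begin{introtheorem}[\ref{thm:main}]
For every unloopable pointed compact Hausdorff space $(X,\ast)$ there is a homomorphism
\[ C\from \HMod(\sol{X},\ast)\to\Comm(\pi_1(X,\ast)). \]
It is an isomorphism whenever $(X,\ast)$ is homotopy equivalent to an aspherical CW complex.
\end{introtheorem}

The space need not be metrizable, and its fundamental group need not be residually finite. The homotopy equivalence in the hypothesis is understood to be pointed. This is no restriction when the basepoint is nondegenerate, and for degenerate basepoints the unpointed reading is false; see Remark~\ref{rem:basepoint}.

Sections~\ref{sec:comm} and~\ref{sec:solenoids} fix notation. In Section~\ref{sec:lifts} we attach to each self-map of $\sol{X}$ a homomorphism defined on a finite-index subgroup of $\pi_1(X,\ast)$. In Section~\ref{sec:aspherical} we show that this invariant classifies maps in the aspherical case, and deduce the theorem.

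\subsection{Relationship with known proofs}
Odden identified the commensurator of a closed hyperbolic surface group with the baseleaf preserving mapping class group of the full solenoid, using hyperbolic geometry~\cite{odden}. Belk and Forrest proved the homotopy version for compact aspherical CW complexes~\cite[\S\S7--8]{belk-forrest}. Their proof and that of Bering and Studenmund both rest on the expansion theorem of shape theory~\cite[Ch.~I, \S5]{mardesic-segal}, which pushes maps and homotopies of $\sol{X}$ down to finite covers, up to homotopy. Both then pass through a category of pro-groups. For homeomorphisms of solenoidal manifolds, Hurder and Lukina construct a map to the commensurator from an approximation theorem of Rogers and Tollefson, which serves the same purpose~\cite{hurder-lukina}.

The proof below never pushes a map or a homotopy down to a finite cover, so it needs no approximation theorem. It also does without pro-categories and without the bundle structure of $\sol{X}$. The homomorphism $C$ comes from the lifting properties of covering spaces and a Lebesgue number argument. Its bijectivity comes from the textbook classification of maps into a $K(G,1)$, applied to finite covers of $X$ and to a single cover of $X\times X$.

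\subsection{Bibliographic remarks}
The spaces $E_H$ used below are a form of McCord's covering of a solenoid by the product of a profinite group with the universal cover~\cite{mccord}. Extracting a commensuration from the behavior of a map on the baseleaf goes back to Odden~\cite{odden}. Proposition~\ref{prop:lift} is an elementary instance of the principle that overlays are governed by the fundamental pro-group, due to Fox~\cite{fox}; see also Marde\v{s}i\'{c} and Matijevi\'{c}~\cite{mardesic-matijevic}. A dynamical relative is the rigidity of orbit cocycles of odometers proved by Cortez and Medynets~\cite{cortez-medynets}. The use of the diagonal cover of $X\times X$ to produce homotopies is borrowed from the study of topological complexity, as in work of Farber, Grant, Lupton, and Oprea~\cite{fglo}. The passage from maps and homotopies of finite covers up to their limit, in Section~\ref{sec:aspherical}, is as in~\cite{belk-forrest, bering-studenmund}.

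\section{Abstract commensurators}\label{sec:comm}

The notation $H\fidx G$ indicates a subgroup of finite index. A \emph{virtual endomorphism} of $G$ is a homomorphism $\phi\from H\to G$ with $H\fidx G$. Two of these are \emph{equivalent} if they agree on some finite-index subgroup. The composite $\phi\circ\psi$ is defined on $\psi^{-1}(H)$, which has finite index, and composition makes the equivalence classes into a monoid $\VEnd(G)$.

\begin{lemma}\label{lem:units}
The group of units of $\VEnd(G)$ is $\Comm(G)$.
\end{lemma}

\begin{proof}
An isomorphism between finite-index subgroups clearly represents a unit. Conversely, suppose $\psi\circ\phi$ is the identity on $H\fidx G$ and $\phi\circ\psi$ is the identity on $K\fidx G$. Then $\phi|_H$ is injective, and its image contains the finite-index subgroup $K\cap\psi^{-1}(H)$.
\end{proof}

\section{Full solenoids and their covers}\label{sec:solenoids}

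Maps are continuous, and homotopies between pointed maps are pointed. We will use the following properties of covering spaces repeatedly.

\begin{fact}[{\cite[Propositions 1.30, 1.33, and proof of 1.34]{hatcher}}]\label{fact:lifting}
Fix a covering space of a space $Y$, and a map $u\from Z\to Y$ from an arbitrary space.
\begin{enumerate}
\item[(a)] The set on which two lifts of $u$ agree is open and closed in $Z$.
\item[(b)] A homotopy starting at $u$ has a unique lift starting at any given lift of $u$.
\item[(c)] If $Z$ is connected and locally path-connected, then $u$ has a pointed lift exactly when $u_*\pi_1(Z)$ lies in the subgroup determined by the cover.
\end{enumerate}
\end{fact}

\begin{convention}
From now on $(X,\ast)$ is an unloopable pointed compact Hausdorff space with universal cover $q\from\ucov{X}\to X$. The group $G=\pi_1(X,\ast)$ acts freely on the left of $\ucov{X}$ by deck transformations. For $H\fidx G$, let $q_H\from\ucov{X}\to X_H=H\backslash\ucov{X}$ be the quotient map. Every basepoint is written $\ast$.
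\end{convention}

The full solenoid is $\sol{X}=\varprojlim_{H\fidx G}X_H$. Denote its projections by $p_H\from\sol{X}\to X_H$, and put $p=p_G$. Each $X_H$ is compact Hausdorff, and hence so is $\sol{X}$. The sets $p_H^{-1}(V)$, with $V$ open in $X_H$, form a basis for its topology. The \emph{baseleaf map} $\ell\from\ucov{X}\to\sol{X}$ is defined by $p_H\ell=q_H$. Its image is dense because every $q_H$ is onto, so $\sol{X}$ is connected.

For $H\fidx G$, pull back the universal cover of $X_H$ to obtain
\[ E_H=\{(z,x)\in\sol{X}\times\ucov{X} \mid p_H(z)=q_H(x)\}, \]
with basepoint $(\ast,\ast)$ and $H$-action $h(z,x)=(z,hx)$. The projection $E_H\to\sol{X}$ is a covering map whose fibers are the $H$-orbits, so any $H$-invariant map on $E_H$ descends to a map on $\sol{X}$. Note that $E_K\subseteq E_H$ when $K\fidx H$.

\section{Equivariant lifts}\label{sec:lifts}

\begin{definition}
Let $f\from\sol{X}\to\sol{X}$ be a pointed map and $\phi\from H\to G$ a virtual endomorphism. A \emph{$\phi$-lift} of $f$ is a pointed map $F\from E_H\to\ucov{X}$ such that
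\[ qF(z,x)=pf(z) \qquad\text{and}\qquad F(z,hx)=\phi(h)F(z,x) \]
for all $(z,x)\in E_H$ and $h\in H$. If one exists, we say that $f$ \emph{induces} $\phi$.
\end{definition}

A $\phi$-lift restricts to a $\phi|_K$-lift on $E_K$ for any $K\fidx H$, so we are always free to shrink $H$. The next proposition is the main step of the proof.

\begin{proposition}\label{prop:lift}
Every pointed map $f\from\sol{X}\to\sol{X}$ induces a virtual endomorphism.
\end{proposition}

\begin{proof}
Choose a cover $\mathcal{U}$ of $X$ by connected open sets such that, for each $U\in\mathcal{U}$, the union of the members meeting $U$ lies in an open set evenly covered by $q$. To obtain one, recall that every open cover of a compact Hausdorff space has an open star refinement~\cite[Theorems 5.1.1 and 5.1.12]{engelking}; for metric spaces this follows from the Lebesgue number lemma. Apply this to the evenly covered open sets and pass to components.

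Call a component of $q^{-1}(U)$, where $U\in\mathcal{U}$, a \emph{patch}. It is open and maps homeomorphically onto $U$. Write $y\approx y'$ if $y,y'\in\ucov{X}$ lie in a common patch. This relation is reflexive, symmetric, and $G$-invariant. Moreover,
\begin{equation}\label{eq:chain}
\text{if } y_0\approx y_1\approx y_2\approx y_3 \text{ and } q(y_0)=q(y_3), \text{ then } y_0=y_3.
\end{equation}
Indeed, the union of the three patches is connected and lies over an evenly covered set, so it is contained in one sheet.

Put $u=pf$. The closed sets $R_H=\{(z,z')\mid p_H(z)=p_H(z')\}$ in $\sol{X}\times\sol{X}$ are directed downward, and their intersection is the diagonal. By compactness we can fix $H\fidx G$ so that $R_H$ lies in the open neighborhood $\bigcup_{U\in\mathcal{U}}u^{-1}(U)\times u^{-1}(U)$ of the diagonal.

Let $\tilde f\from\ucov{X}\to\ucov{X}$ be the pointed lift of $u\ell$. If $(z,x)\in E_H$ then $(z,\ell(x))\in R_H$, so $u(z)$ and $q\tilde f(x)$ lie in a common member of $\mathcal{U}$. Hence there is a point $F(z,x)\in\ucov{X}$, unique by \eqref{eq:chain}, such that
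\[ qF(z,x)=u(z) \qquad\text{and}\qquad F(z,x)\approx\tilde f(x). \]
Clearly $F(\ast,\ast)=\ast$. For each patch $S$, we have $F(z,x)=(q|_S)^{-1}(u(z))$ on the open set where $\tilde f(x)\in S$ and $u(z)\in q(S)$. These sets cover $E_H$, so $F$ is continuous.

For $h\in H$, the map $x\mapsto F(\ell(x),hx)$ is another lift of $u\ell$. Since $\ucov{X}$ is connected, it equals $\phi(h)\tilde f$ for some $\phi(h)\in G$. In particular $\tilde f(hx)\approx\phi(h)\tilde f(x)$ for all $x$. So for every $(z,x)\in E_H$,
\[ F(z,hx)\approx\tilde f(hx)\approx\phi(h)\tilde f(x)\approx\phi(h)F(z,x). \]
Both ends lie over $u(z)$, so they are equal by \eqref{eq:chain}. Finally, $\phi$ is a homomorphism, because $\phi(hk){\ast}=F(\ast,hk{\ast})=\phi(h)\phi(k){\ast}$ for $h,k\in H$.
\end{proof}

\begin{lemma}\label{lem:functorial}
Suppose $f$ and $f'$ induce $\phi\from H\to G$ and $\phi'\from H'\to G$, respectively.
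\begin{enumerate}
\item[(a)] If $f$ and $f'$ are homotopic, then $\phi$ and $\phi'$ are equivalent.
\item[(b)] The composite $f\circ f'$ induces $\phi\circ\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a $\phi$-lift of $f$ and $F'$ a $\phi'$-lift of $f'$.

(a) We may assume $H=H'$. Given a homotopy $f_t$ from $f$ to $f'$, lift the homotopy $(z,x)\mapsto pf_t(z)$ to $F_t\from E_H\to\ucov{X}$ with $F_0=F$. By uniqueness of path lifting, the equations $F_t(\ast,\ast)=\ast$ and $F_t(z,hx)=\phi(h)F_t(z,x)$ persist for all $t$. Thus $F_1$ is a $\phi$-lift of $f'$.

The set $A\subseteq E_H$ on which $F_1=F'$ is open and closed, and contains $(\ast,\ast)$. It therefore contains the connected set $\{(\ell(x),x)\mid x\in\ucov{X}\}$. Being open, it also contains $p_K^{-1}(\ast)\times\{\ast\}$ for some $K\fidx H$. For $k\in K$ and $z=\ell(k{\ast})$, it follows that both $(z,k{\ast})$ and $(z,\ast)$ lie in $A$. Hence
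\[ \phi(k)F_1(z,\ast)=F_1(z,k{\ast})=F'(z,k{\ast})=\phi'(k)F'(z,\ast)=\phi'(k)F_1(z,\ast), \]
and so $\phi(k)=\phi'(k)$.

(b) Replace $H'$ by $(\phi')^{-1}(H)$. Then $q_HF'$ is $H'$-invariant, so it descends to a pointed lift $\sol{X}\to X_H$ of $pf'$. Since $\sol{X}$ is connected, this lift is $p_Hf'$. In other words, $(f'(z),F'(z,x))\in E_H$ for all $(z,x)\in E_{H'}$. The map $(z,x)\mapsto F(f'(z),F'(z,x))$ is then a $(\phi\circ\phi')$-lift of $f\circ f'$.
\end{proof}

\section{The aspherical case}\label{sec:aspherical}

Say that a pointed space has \emph{CW type} if it is pointed homotopy equivalent to a connected CW complex based at a vertex. Asphericity enters only through the following fact.

\begin{fact}[{\cite[Proposition 1B.9]{hatcher}}]\label{fact:kg1}
If $Z$ and $Y$ have CW type and $Y$ is aspherical, then every homomorphism $\pi_1(Z,\ast)\to\pi_1(Y,\ast)$ comes from a pointed map $Z\to Y$, which is unique up to pointed homotopy.
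\end{fact}

If $X$ has CW type then so does $X\times X$. (The CW topology on a product of complexes is the compactly generated one~\cite[Theorem A.6]{hatcher}, and maps out of compact Hausdorff spaces or CW complexes do not distinguish it from the product topology.) Connected covers of $X$ and of $X\times X$ then have CW type as well, since by Fact~\ref{fact:lifting} a pointed homotopy equivalence lifts to corresponding covers, together with its inverse and the two homotopies.

\begin{proposition}\label{prop:aspherical}
Suppose $X$ is aspherical and has CW type.
\begin{enumerate}
\item[(a)] Every virtual endomorphism of $G$ is induced by a pointed self-map of $\sol{X}$.
\item[(b)] Pointed self-maps of $\sol{X}$ that induce equivalent virtual endomorphisms are homotopic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given $\phi\from H\to G$, Fact~\ref{fact:kg1} supplies a pointed map $a\from X_H\to X$ with $a_*=\phi$. Its pointed lift $\tilde a\from\ucov{X}\to\ucov{X}$ satisfies $\tilde a(hx)=\phi(h)\tilde a(x)$, so it descends to compatible maps $X_{\phi^{-1}(K)}\to X_K$ for all $K\fidx G$. Their limit is a pointed map $f\from\sol{X}\to\sol{X}$ with $pf=ap_H$, and $F(z,x)=\tilde a(x)$ is a $\phi$-lift of $f$.

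(b) Let $D=G\backslash(\ucov{X}\times\ucov{X})$ be the cover of $X\times X$ belonging to the diagonal subgroup of $G\times G$. The two coordinate projections $r,r'\from D\to X$ agree on fundamental groups, so they are homotopic by Fact~\ref{fact:kg1}.

Suppose $f$ and $f'$ induce equivalent virtual endomorphisms. After restricting, they have $\phi$-lifts $F$ and $F'$ for one and the same $\phi\from H\to G$. The pair $(F,F')\from E_H\to\ucov{X}\times\ucov{X}$ descends to a pointed map $w\from\sol{X}\to D$. Therefore $pf=rw$ is homotopic to $r'w=pf'$.

For each $K\fidx G$, lift this homotopy to $X_K$, starting at $p_Kf$. By uniqueness, the lifted homotopies are pointed and compatible with one another. Each ends at a pointed lift of $pf'$, which must be $p_Kf'$ because $\sol{X}$ is connected. Together they form a homotopy from $f$ to $f'$.
\end{proof}

\begin{theorem}\label{thm:main}
For every unloopable pointed compact Hausdorff space $(X,\ast)$ there is a homomorphism
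\[ C\from \HMod(\sol{X},\ast)\to\Comm(\pi_1(X,\ast)). \]
It is an isomorphism whenever $(X,\ast)$ is homotopy equivalent to an aspherical CW complex.
\end{theorem}

\begin{proof}
Let $M$ be the monoid of homotopy classes of pointed self-maps of $\sol{X}$, whose group of units is $\HMod(\sol{X},\ast)$. Send $[f]\in M$ to the class of any virtual endomorphism induced by $f$. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:functorial}, this is a well-defined multiplicative map $M\to\VEnd(G)$. It preserves the identity, as the lift $F(z,x)=x$ shows. Under the asphericity hypothesis it is bijective by Proposition~\ref{prop:aspherical}. Restrict to groups of units and apply Lemma~\ref{lem:units}.
\end{proof}

\begin{remark}
Bering and Studenmund evaluate their homomorphism by representing a class as the limit $f$ of the lifts of a map $a\from X_H\to X$, and taking the class of $a_*$. The proof of Proposition~\ref{prop:aspherical}(a) shows, with no use of asphericity, that such an $f$ induces $a_*$. So $C$ is the homomorphism of~\cite{bering-studenmund}.
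\end{remark}

\begin{remark}\label{rem:basepoint}
If $(X,\ast)$ has the homotopy extension property, then an unpointed homotopy equivalence from $X$ to a CW complex can be deformed to send $\ast$ to a vertex, and it is then a pointed equivalence~\cite[Proposition 0.19]{hatcher}.

For general basepoints an unpointed equivalence does not suffice. Let $X$ be the cone on the Hawaiian earring, with $\ast$ the common point of the circles in the base of the cone. This familiar space is compact, metrizable, locally path-connected, and contractible, so $\sol{X}=X$ and $\Comm(G)$ is trivial. Let $f$ be the pointed homeomorphism obtained by coning the reflection that reverses every circle. By compactness of $[0,1]$, a pointed homotopy from $f$ to the identity would keep some neighborhood of $\ast$, and so one of the circles, away from the apex at all times. The complement of the apex retracts onto that circle, so a reflection of the circle would be homotopic to the identity, which is impossible. Hence $\HMod(\sol{X},\ast)$ is nontrivial.
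\end{remark}

\end{document}
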